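\documentclass[10pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 9in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\one}{\mathbf{1}}

\title[The region of intense vorticity for 3D NSE]{A priori decay of the region of intense vorticity for 3D NSE via a Hardy space estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Leray solution of the three-dimensional Navier-Stokes equations with square integrable initial vorticity, the function $\lambda\mapsto\sup_t\Vol\{|\omega(t)|\geq\lambda\}$ is shown to be integrable at infinity. The logarithmic gain in the volume of the region of intense vorticity, which Bradshaw and Gruji\'c derived from assumptions on the blow-up profile, therefore holds with no such assumption outside a set of levels of logarithmic density zero. It holds at all levels, together with a uniform $L\log L$ bound, under a separation condition weaker than theirs. The proof also shows that the Hardy space norm of the vorticity is propagated, and gives the endpoint estimate $\nabla^2u\in L^{4/3}$.
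\end{abstract}

\maketitle

\section{Introduction}

This article asks how small the region of intense vorticity must be for a solution of the 3D Navier-Stokes equations (3D NSE). Our aim is to extract from the equations themselves a logarithmic gain which has so far been drawn from assumptions on the shape of a singularity.

Write $\Lambda_t(y)=\{x:|\omega(x,t)|\geq y\}$. The \emph{a priori} $L^1$ bound on the vorticity due to Constantin \cite{Co90} and Lions \cite{Lions} gives $\Vol(\Lambda_t(y))\leq C/y$. In the scenario of Dascaliuc and Gruji\'c \cite{DaGr}, where $\Lambda_t(y)$ consists of filaments of macroscopic length, this puts the width of the filaments exactly at the scale of one-dimensional local sparseness required by the regularity criterion of \cite{Gr13}. The scenario becomes sub-critical if, for a fixed $c_1>1$ and $y=\|\omega(t)\|_\infty$,
\begin{equation}\label{eq:goal}
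\Vol\big(\Lambda_t(y/c_1)\big)\leq\frac{M_0}{y\,\Phi(y)},\qquad\mbox{where }\Phi(y)\to\infty\mbox{ as }y\to\infty.
\end{equation}

Bradshaw and Gruji\'c \cite{BG14} proved \eqref{eq:goal}, locally in space and up to the first singular time, with $\Phi(y)=\log(1+y)$ and $\Phi(y)=\log\log(e+y)$. They went through $L\log L$ and $L\log\log L$ bounds, and assumed that the positive and the negative part of every vorticity component have an \emph{amenable blow-up rate} of order $0$ or $1$, respectively. In \cite{BG15} they obtained the $L\log L$ bound when the vorticity direction lies in a logarithmically weighted $bmo$ space. Do, Farhat, Gruji\'c and Xu \cite{DFGX} treated iterated logarithms, assuming in addition an algebraic blow-up profile. Stronger geometric assumptions are used to exclude singularities in \cite{LRT,Gr26}, and \emph{a priori} information on the scale of sparseness, as opposed to the volume, is found in \cite{BFG}. To our knowledge, all earlier logarithmic gains in the volume are conditional.

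Our main result, Theorem \ref{thm:main}, has no structural hypothesis. For any unforced Leray solution with unit viscosity and initial vorticity in the Hardy space $\Ha$, it reads
\begin{equation}\label{eq:intro}
\int_0^\infty\sup_{t\geq0}\Vol\big(\Lambda_t(\lambda)\big)\,d\lambda+\sup_{t\geq0}\|\nabla u(t)\|_{\Ha}\leq C\big(\|\omega_0\|_{\Ha}+\|u_0\|_2^2\big).
\end{equation}
A version for large $\lambda$ holds when $\omega_0\in L^2$, and so covers the data of \cite{BG14}. The $L^1$ bound controls the first term with the supremum \emph{outside} the integral. Having it inside means that the rate $1/\lambda$ cannot be attained at many levels, even at different times. Consequently \eqref{eq:goal} holds with $\Phi(y)=\log(1+y)$, with any $M_0>0$ and at all times, for every $y$ outside one set of logarithmic density zero. The second term gives the $L\log L$ estimate of \cite{BG14} unconditionally, provided the absolute value is taken after integration.

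What separates this from a full $L\log L$ bound is cancellation between intense vorticity of opposite orientations. Theorem \ref{thm:sep} gives the full bound, and \eqref{eq:goal} at all large levels with $o(1)$ in place of $M_0$, when no cube contains a substantial fraction of both orientations. This condition is needed only at the time at which the estimate is wanted. It follows from the hypotheses of each of \cite{BG14,BG15,DFGX}. In fact, only one of the two signs in the hypotheses of \cite{BG14} is used, and the profile assumption of \cite{DFGX} is not used at all.

The dissipation in the proof of \eqref{eq:intro} also controls second derivatives. The known space-time bounds on $\nabla^2u$ are in $L^{4/3-\epsilon}$ \cite{Co90}, in $L^{4/3,\infty}$ \cite{Lions} and, for suitable solutions, locally in $L^{4/3,q}$ for $q>4/3$ (Vasseur and Yang \cite{VY}). Theorem \ref{thm:second} reaches the endpoint $L^{4/3}$, left open in \cite{VY}, for every Leray solution. For $\omega_0\in\Ha$ it also gives $\nabla^2u\in L^2_t\Ha_x$, to be compared with Yang's $L^{2,\infty}_tL^1_x$ bound on the torus \cite{Yang}.

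We allow an external force throughout, so the results apply to the singular flows with smooth compactly supported forcing recently constructed in \cite{OpenAI,LeiRen}. For the class of forces we admit, the exceptional levels cannot be removed (Remark \ref{rem:sharp}). Whether the $L\log L$ bound always holds in the absence of a force is not decided here.

As in \cite{Co90} we follow the evolution of a nonlinear function of the vorticity, and as in \cite{BG14} the Div-Curl lemma handles the stretching term. The difference is that $|\omega|$ is replaced by a square function $g$ of very wide aperture. Such a function varies slowly compared with the rate at which it is dissipated, much as in the subharmonicity theorem of Stein and Weiss \cite{SW}. Convexity is then unnecessary, and we can estimate the \emph{bounded} quantity $g^2/(g^2+\lambda^2)$, whose integral dominates the volume of $\Lambda_t(\lambda)$.

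Section \ref{sec:prelim} contains the harmonic analysis, all of which takes place at a fixed time. The theorems are stated and proved in Section \ref{sec:main}.

\section{Preliminaries and Separated Vector Fields}\label{sec:prelim}

Functions are defined on $\R^3$ and may be vector valued. Cubes have sides parallel to the axes, $b_Q$ is the mean of $b$ over $Q$, and $M$ is the Hardy-Littlewood maximal operator. The letters $C$ and $c$ denote positive absolute constants. For a kernel $K$ and $j\in\Z$ we put $K_j(x)=2^{3j}K(2^jx)$. Fix a radial $\eta\in C_c^\infty(B(0,1/2))$ with $\eta\geq0$ and $\int\eta=1$.

\begin{definition}
The norms of $\Ha$ and $BMO$ are
\[\|v\|_{\Ha}=\Big\|\sup_{r>0}|v*r^{-3}\eta(\cdot/r)|\Big\|_1,\qquad\|b\|_{BMO}=\sup_Q\frac1{|Q|}\int_Q|b-b_Q|\,dx.\]
We set $N_0(v)=\|v\|_{\Ha}$ and, for $\kappa>0$,
\[N_\kappa(v)=\inf\big\{\|v'\|_{\Ha}+\kappa^{-1}\|v''\|_2^2:\ v=v'+v''\big\}.\]
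\end{definition}

Recall that $\Ha\subset L^1$. By Fatou's lemma, the $\Ha$ norm is lower semicontinuous under convergence of distributions. The next two lemmas list the results we take from the literature; for parts a.--c. see \cite[Chapters III and IV]{St93}.

\begin{lemma}\label{lem:known}\
\begin{itemize}
\item[a.] (Atoms) If $a$ has integral zero and is supported in a cube $Q$, then $\|a\|_{\Ha}\leq C|Q|^{1/2}\|a\|_2$. Every $v\in\Ha$ is an $L^1$-convergent sum of such functions with $\sum|Q_i|^{1/2}\|a_i\|_2\leq C\|v\|_{\Ha}$.
\item[b.] (Fefferman) If $v\in\Ha$ and $b\in L^\infty$, then $|\int vb\,dx|\leq C\|v\|_{\Ha}\|b\|_{BMO}$.
\item[c.] (John, Nirenberg) If $b$ has mean oscillation at most $\Gamma$ on every subcube of $Q$, then $|\{x\in Q:|b-b_Q|\geq s\}|\leq Ce^{-cs/\Gamma}|Q|$ for all $s$.
\item[d.] (Coifman, Lions, Meyer, Semmes -- \cite{CLMS}) If $v,v'\in L^2$, $\nabla\cdot v=0$ and $\nabla\times v'=0$, then $\|v\cdot v'\|_{\Ha}\leq C\|v\|_2\|v'\|_2$.
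\item[e.] (Coifman, Rochberg -- \cite{CR}) If $v\in L^1$ is not zero, then $\|\log Mv\|_{BMO}\leq C$.
\item[f.] (Iwaniec, Verde -- \cite{IV}) If $B$ is a ball and $\psi\in C_c^1(B)$, then $\|\psi b\|_{BMO}\leq C(\psi,B)(\|b\|_{BMO}+|b_B|)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:GJ}(Garnett, Jones -- \cite{GJ}; in this form, \cite[Theorem 1]{Uch})
Let $\mu>1$ and let $A^\pm\subset\R^3$ be measurable sets with $\min_\pm|Q\cap A^\pm|<2^{-6\mu}|Q|$ for every cube $Q$. Then there is $\sigma:\R^3\to[-1,1]$ with $\sigma=\pm1$ a.e. on $A^\pm$ and $\|\sigma\|_{BMO}\leq C/\mu$.
\end{lemma}

We turn to the square function. Let $\theta$ be smooth and radial, with $0\leq\theta\leq1$, $\theta(\zeta)=1$ for $|\zeta|\leq1$ and $\theta(\zeta)=0$ for $|\zeta|\geq2$. Put $\beta(\zeta)=\theta(\zeta)-\theta(2\zeta)$. Let $P_{\leq j}$ and $P_j$ be the Fourier multipliers with symbols $\theta(2^{-j}\zeta)$ and $\beta(2^{-j}\zeta)$, so that $P_jv=\phi_j*v$ with $\hat\phi=\beta$. Fix also a radial $\tilde\beta\in C_c^\infty(\{1/4<|\zeta|<3\})$ equal to $1$ on the support of $\beta$.

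\begin{definition}
For $0<\epsilon\leq1$ let $\rho(z)=(1+\epsilon|z|)^{-20}$, and define
\[[v]_j(x)=\Big(\int|v(x+2^{-j}z)|^2\rho(z)\,dz\Big)^{1/2}=(\rho_j*|v|^2)^{1/2}(x),\qquad Sv=\Big(\sum_{j\in\Z}[P_jv]_j^2\Big)^{1/2}.\]
We write $S_Jv$ when the sum is restricted to $|j|\leq J$.
\end{definition}

This is a discrete Littlewood-Paley $g^*$ function of aperture $1/\epsilon$. We have $\rho(z+y)\leq(1+|y|)^{20}\rho(z)$. Minkowski's inequality therefore gives, for every Schwartz kernel $K$,
\begin{equation}\label{eq:conv}
[K_j*v]_j\leq\Big(\int|K(y)|(1+|y|)^{10}\,dy\Big)[v]_j.
\end{equation}
The constant in \eqref{eq:conv} is \emph{independent of $\epsilon$}, which leads to the following improvement of Kato's inequality.

\begin{lemma}\label{lem:kato}
There is an absolute $\epsilon\in(0,1]$ such that, for all $v\in H^{-2}$ and all $J$,
\[|\nabla(S_Jv)^2|\leq\tfrac12\,S_Jv\;S_J\nabla v.\]
\end{lemma}

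\begin{proof}
Define Schwartz kernels by $\widehat{K^k}=-i\zeta_k|\zeta|^{-2}\tilde\beta$. Then $2^jP_jv=\sum_kK^k_j*\partial_kP_jv$. By \eqref{eq:conv}, $2^j[P_jv]_j\leq C_0[P_j\nabla v]_j$ with $C_0$ independent of $\epsilon$. Since $|\nabla\rho|\leq20\epsilon\rho$,
\[|\nabla(S_Jv)^2|\leq\sum_{|j|\leq J}|\nabla\rho_j|*|P_jv|^2\leq20\epsilon\sum_{|j|\leq J}2^j[P_jv]_j^2\leq20\epsilon C_0\,S_Jv\;S_J\nabla v.\]
It remains to take $40\epsilon C_0\leq1$.
\end{proof}

This $\epsilon$ is fixed from now on. For Schwartz $K$ we have $[K]_0^2(x)=\int|K(y)|^2\rho(y-x)\,dy\leq C(K)\rho(x)$, and Minkowski's inequality gives $[K_j*v]_j\leq[K_j]_j*|v|$. Hence
\begin{equation}\label{eq:kernel}
[K_j]_j(x)\leq C(K)2^{3j}(1+2^j|x|)^{-10},\qquad\big\|[K_j*v]_j\big\|_1\leq C(K)\|v\|_1.
\end{equation}

The next lemma compares $v$ with $Sv$. It is classical in substance: distribution inequalities of this kind go back to Fefferman and Stein \cite{FS}, and the grouping of cubes is that of Chang and Fefferman \cite{ChF}. We prove it in the form we need. Put $\Psi_\lambda(s)=\min\{s,s^2/\lambda\}$.

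\begin{lemma}\label{lem:square}\
\begin{itemize}
\item[a.] We have $\|Sv\|_2\leq C\|v\|_2$, $\|Sv\|_1\leq C\|v\|_{\Ha}$ and, for $\lambda>0$, $\int\Psi_\lambda(Sv)\,dx\leq CN_\lambda(v)$.
\item[b.] If $v\in H^{-2}$, $\lambda>0$ and $\Psi_\lambda(Sv)\in L^1$, then $v\in\Ha+L^2$ and
\[N_\lambda(v)\leq C\int\Psi_\lambda(Sv)\,dx,\qquad|\{|v|\geq\lambda\}|\leq C\int\frac{(Sv)^2}{(Sv)^2+\lambda^2}\,dx.\]
\item[c.] If $v\in H^{-2}$, then $\|v\|_{\Ha}\leq C\|Sv\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{(Part a.)} The $L^2$ bound follows from Plancherel's theorem. Let $a$ have integral zero and support in a cube $Q$ of center $x_0$ and diameter $r$. The $L^2$ bound gives $\int_{B(x_0,2r)}Sa\leq C|Q|^{1/2}\|a\|_2$. For $|x-x_0|\geq2r$, write $P_ja=\int(\phi_j(\cdot-y)-\phi_j(\cdot-x_0))a(y)\,dy$ and apply \eqref{eq:kernel} to $\nabla\phi$. This yields
\[Sa(x)\leq C\|a\|_1\sum_jr2^{4j}(1+2^j|x-x_0|)^{-10}\leq C\|a\|_1\,r|x-x_0|^{-4}.\]
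Thus $\|Sa\|_1\leq C|Q|^{1/2}\|a\|_2$, and Lemma \ref{lem:known}.a gives the second bound. The third follows from the first two, since $\Psi_\lambda(s+s')\leq2s+4s'^2/\lambda$.

\emph{(Part b.)} Let $\chi=\Delta^2\eta$. Then $\hat\chi(\zeta)=|\zeta|^4\int\eta(x)\cos(x\cdot\zeta)\,dx>0$ for $0<|\zeta|\leq3$, so $\hat K=\tilde\beta/\hat\chi$ defines a Schwartz kernel. Put $v^{(j)}=K_j*P_jv$, so that $P_jv=\chi_j*v^{(j)}$. For a dyadic cube $Q$ of side $2^{-j}$ set
\[a^Q=\chi_j*(\one_Qv^{(j)}),\qquad e(Q)=\int_Q|v^{(j)}|^2\,dx.\]
Each $a^Q$ has integral zero and is supported in $3Q$. For a test function $\psi$,
\[|\langle a^Q,\psi\rangle|\leq e(Q)^{1/2}\|\chi_j*\psi\|_{L^2(Q)}.\]
The right side is summable over all $Q$, because $\|v^{(j)}\|_2=O(1+4^j)$ and $\|\chi_j*\psi\|_2=O(\min\{2^{3j/2},2^{-4j}\})$. So $v=\sum_Qa^Q$ as distributions, in any order of summation. Since $\sum_j\|\chi_j*\psi\|_2^2\leq C\|\psi\|_2^2$, the same inequality shows that, for any family $\mathcal F$ of dyadic cubes,
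\begin{equation}\label{eq:orth}
\Big\|\sum_{Q\in\mathcal F}a^Q\Big\|_2^2\leq C\sum_{Q\in\mathcal F}e(Q).
\end{equation}
Also, $\sum_{Q\ni x}e(Q)/|Q|\leq C\sum_j[v^{(j)}]_j^2(x)\leq C(Sv)^2(x)$ by \eqref{eq:conv}. Integrating over a set $A$, we find
\begin{equation}\label{eq:half}
\sum_{Q\in\mathcal F}e(Q)\leq C\int_A(Sv)^2\,dx\qquad\mbox{if }|Q\cap A|\geq\tfrac12|Q|\mbox{ for all }Q\in\mathcal F.
\end{equation}

For $m\geq0$ let $O_m=\{Sv>2^m\lambda\}$. These sets have finite measure, tending to zero. Let $\mathcal F_m$ consist of the dyadic cubes with $|Q\cap O_m|>\frac12|Q|\geq|Q\cap O_{m+1}|$. Let $v'$ be the sum of the $a^Q$ over $\bigcup_m\mathcal F_m$, and $v''$ the sum over the other cubes. The latter satisfy $|Q\cap O_0|\leq\frac12|Q|$, so \eqref{eq:orth} and \eqref{eq:half} give
\begin{equation}\label{eq:good}
\|v''\|_2^2\leq C\int_{\{Sv\leq\lambda\}}(Sv)^2\,dx.
\end{equation}
The maximal cubes $Q^*$ of $\mathcal F_m$ are disjoint, so their union $U_m$ has measure at most $2|O_m|$. By \eqref{eq:half} with $A=U_m\setminus O_{m+1}$, we have $\sum_{\mathcal F_m}e(Q)\leq C4^m\lambda^2|O_m|$. For each $Q^*$, the sum of the $a^Q$ with $Q\in\mathcal F_m$ and $Q\subset Q^*$ converges in $L^2$, has integral zero, and is supported in $3Q^*$. Lemma \ref{lem:known}.a, \eqref{eq:orth} and the Cauchy-Schwarz inequality now give
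\begin{equation}\label{eq:bad}
\|v'\|_{\Ha}\leq C\sum_m|U_m|^{1/2}\Big(\sum_{Q\in\mathcal F_m}e(Q)\Big)^{1/2}\leq C\sum_m2^m\lambda|O_m|\leq C\int_{\{Sv>\lambda\}}Sv\,dx.
\end{equation}
Together, \eqref{eq:good} and \eqref{eq:bad} bound $N_\lambda(v)$. Finally, $v'$ vanishes outside the triples of the maximal dyadic cubes with $|Q\cap O_0|>\frac12|Q|$. Hence $|\{|v|\geq\lambda\}|\leq54|O_0|+\lambda^{-2}\|v''\|_2^2$, which gives the second assertion.

\emph{(Part c.)} Suppose $Sv\in L^1$ and let $\lambda\to0$ in the decomposition above. Then $\|v''\|_2^2\leq C\lambda\|Sv\|_1\to0$, while $\|v'\|_{\Ha}\leq C\|Sv\|_1$. We conclude by lower semicontinuity.
\end{proof}

The transport term will produce a commutator. The following estimate is a square function version of the lemma of DiPerna and Lions \cite{DL}; related estimates in Triebel-Lizorkin spaces appear in \cite{CMZ,ZY}. Let $\mathbb H=\ell^2(\Z;L^2(\rho\,dz))$. In the lemma and its proof we sum over repeated indices $k,l$.

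\begin{lemma}\label{lem:comm}
For a vector field $u\in H^1$ and for $v\in L^2$, let $\mathcal C(u,v)(x)$ be the $\mathbb H$ norm of
\begin{equation}\label{eq:comm}
(j,z)\longmapsto u_k(x)(\partial_kP_jv)(x+2^{-j}z)-\big(\partial_kP_j(u_kv)\big)(x+2^{-j}z).
\end{equation}
Then $\|\mathcal C(u,v)\|_1\leq C\|\nabla u\|_2\|v\|_2$.
\end{lemma}

\begin{proof}
In the $j$-th entry of \eqref{eq:comm} we split $v=P_{\leq j+3}v+\sum_{i\geq j+4}P_iv$. For $i\geq j+4$ we have $P_jP_iv=0$ and $P_j(u_kP_iv)=P_j(\tilde P_iu_k\,P_iv)$, where $\tilde P_i=P_{i-2}+\dots+P_{i+2}$. By \eqref{eq:kernel}, the high frequencies contribute to $\|\mathcal C(u,v)\|_1$ at most
\[C\sum_j\sum_{i\geq j+4}2^j\|\tilde P_iu\|_2\|P_iv\|_2\leq C\sum_i2^i\|\tilde P_iu\|_2\|P_iv\|_2\leq C\|\nabla u\|_2\|v\|_2.\]

The rest of the $j$-th entry equals
\[\int2^j\big(u(x)-u(x-2^{-j}y)\big)\cdot\nabla\phi(z+y)\;P_{\leq j+3}v(x-2^{-j}y)\,dy.\]
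Define $r_j$ by $2^j(u(x)-u(x-2^{-j}y))=(y\cdot\nabla)P_{\leq j}u(x)+r_j(x,y)$. We treat the two resulting terms in turn.

Let $K^{k,l,z}(y)=y_l\partial_k\phi(z+y)$. Its Fourier transform is supported in $\{1/2\leq|\zeta|\leq2\}$ and is bounded by $C(1+|z|)$. The term which is linear in $y$ is therefore $\partial_lP_{\leq j}u_k(x)\,(K^{k,l,z}_j*v)(x)$, and
\[\int\sum_j\|K_j^{k,l,z}*v\|_2^2\,\rho(z)\,dz\leq C\|v\|_2^2\int(1+|z|)^2\rho(z)\,dz\leq C\|v\|_2^2.\]
Since $|\nabla P_{\leq j}u|\leq CM(\nabla u)$, this term contributes at most $C\|M(\nabla u)\|_2\|v\|_2$.

The Fourier transform of $r_j(\cdot,y)$ is $m(2^{-j}\zeta,y)|\zeta|\hat u(\zeta)$, where
\[m(\zeta,y)=\frac{1-e^{-iy\cdot\zeta}-i(y\cdot\zeta)\theta(\zeta)}{|\zeta|},\qquad|m(\zeta,y)|\leq2(1+|y|)^2\min\{|\zeta|,|\zeta|^{-1}\}.\]
So $r=(\sum_j|r_j|^2)^{1/2}$ satisfies $\|r(\cdot,y)\|_2\leq C(1+|y|)^2\|\nabla u\|_2$. The kernel of $P_{\leq0}$ is bounded by $C(1+|x|)^{-4}$, whence $|P_{\leq j+3}v(x-2^{-j}y)|\leq C(1+|y|)^4Mv(x)$. By Minkowski's inequality and \eqref{eq:kernel}, the $\mathbb H$ norm of the term containing $r_j$ is at most
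\[CMv(x)\int r(x,y)\,[\nabla\phi]_0(y)\,(1+|y|)^4\,dy\leq CMv(x)\int r(x,y)(1+|y|)^{-6}\,dy.\]
Its integral in $x$ is at most $C\|Mv\|_2\|\nabla u\|_2$. The maximal theorem completes the proof.
\end{proof}

We now describe the condition under which Hardy space bounds improve integrability. It plays no part in Theorems \ref{thm:main} and \ref{thm:second}. A \emph{gauge} is an unbounded concave function $\gamma$ on $[0,\infty)$ with $0\leq\gamma(s)\leq s$. A gauge is increasing and satisfies $\gamma(s/a)\geq\gamma(s)/a$ for $a\geq1$. Examples are $s$, $\log(1+s)$, and the iterates of the latter.

\begin{definition}\label{def:sep}
For a vector field $v$ on a ball $B$, put
\[A_k^\pm(s)=\big\{x\in B:\ |v(x)|>e^s,\ \pm v_k(x)>\tfrac14|v(x)|\big\}.\]
We say $v$ is \emph{$\gamma$-separated in $B$}, with constants $A_0,\delta>0$, if for $k=1,2,3$, all $s\geq1$ and all cubes $Q$,
\[\min\big\{|Q\cap A_k^+(s)|,\,|Q\cap A_k^-(s)|\big\}\leq A_0e^{-\delta\gamma(s)}|Q|.\]
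\end{definition}

\begin{remark}\label{rem:examples}
The hypotheses of \cite{BG14,BG15,DFGX} imply separation, with constants independent of time.

\emph{Amenable blow-up rates.} Let $v=\omega_k\mathbf e_k$ be a single component. Suppose there is $b$ with $\|b\|_{BMO}\leq\Gamma$ such that $b\leq\Gamma$ on $B\cap\{\omega_k<0\}$ and, for all $s\geq1$, $b\geq\gamma(s)-\Gamma$ on $B\cap\{\omega_k>e^s\}$. For any cube $Q$ we then have $|b-b_Q|\geq\frac12\gamma(s)-\Gamma$ throughout one of the sets $A_k^\pm(s)$. By Lemma \ref{lem:known}.c, $v$ is $\gamma$-separated.

In \cite{BG14}, $w_{k,+}$ is a function which equals $1$ where $\omega_k<0$ and exceeds $\omega_k$ elsewhere. The hypothesis of order $0$ on $w_{k,+}$ provides $D\geq0$ with $D\leq w_{k,+}\leq C_*D$ on $B$ and with $b=\log\sqrt{1+D^2}$ bounded in $BMO$. This $b$ has the properties above for $\gamma(s)=s$. The hypothesis of order $1$ provides $D\leq w_{k,+}\leq C_*D^{\alpha(t)}$, with $\alpha\geq1$ bounded and $b=\log\log\sqrt{e^2+D^2}$ bounded in $BMO$. This $b$ serves for $\gamma(s)=\log(1+s)$. The corresponding hypotheses on the negative part are not needed.

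\emph{Vorticity direction.} Suppose $v\in L^1(B)$, and that on $B\cap\{|v|>1\}$ the direction $v/|v|$ agrees with a field $\xi$ whose mean oscillation on cubes of side $r\leq r_0<1$ is at most $\Gamma/\gamma(|\log r|)$. On a ball where the cut-off equals one, this is assumed in \cite{BG15} with $\gamma(s)=s$, and in \cite{DFGX} with an iterated logarithm. For any $Q$, we have $|\xi_k-(\xi_k)_Q|\geq\frac14$ throughout one of the sets $A_k^\pm(s)$. If $Q$ has side at most $r_0e^{-s/6}$, the oscillation on its subcubes is at most $6\Gamma/\gamma(s)$, and Lemma \ref{lem:known}.c gives the required bound. For larger cubes,
\[|A_k^\pm(s)|\leq e^{-s}\|v\|_{L^1(B)}\leq r_0^{-3}\|v\|_{L^1(B)}\,e^{-\gamma(s)/2}|Q|.\]
So $v$ is $\gamma$-separated.

Neither implication can be reversed. For instance, a field with values in an octant is separated, however rough its magnitude and direction may be.
\end{remark}

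The last lemma of this section extends Stein's observation that a function in $\Ha$ is locally in $L\log L$ where it is non-negative \cite{St69}. Part a. is a variant of a result of Iwaniec and Verde \cite{IV}. The majorant $W$ in the proof is taken from \cite{IV,BG15}.

\begin{lemma}\label{lem:llogl}
Let $v$ be a vector field with $N_1(v)\leq A_1$, and let $w=\sqrt{1+|v|^2}$. Let $B$ be a ball and $0\leq\psi\in C_c^1(B)$.
\begin{itemize}
\item[a.] There is $C_*=C_*(A_1,\psi,B)$ such that $\big|\int\psi\,v\min\{\log w,m\}\,dx\big|\leq C_*$ for all $m\geq0$.
\item[b.] Suppose $v$ is $\gamma$-separated in $B$. There are $C_*$ and $m_0$, depending only on $A_1,\psi,B,\gamma,A_0,\delta$, such that for all integers $m\geq m_0$ and all $\kappa\geq1$,
\[\int_{\{\log w\geq2^{m+2}\}}\psi\,|v|\,\gamma(\log w)\,dx\leq C_*\big(N_\kappa(v)+\kappa2^{-m}\big).\]
\end{itemize}
\end{lemma}

\begin{proof}
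By parts b. and f. of Lemma \ref{lem:known}, for $b\in L^\infty\cap L^2$ and $\kappa>0$,
\begin{equation}\label{eq:pair}
\Big|\int\psi\,v\cdot b\,dx\Big|\leq C_*N_\kappa(v)\big(\|b\|_{BMO}+\|b\|_2\big)+C_*\big(\kappa N_\kappa(v)\big)^{1/2}\|b\|_2.
\end{equation}
Let $W=(M(\one_B\sqrt w))^2$ and $L=\max\{\log W,0\}$. Then $W\geq w\geq1$ a.e. on $B$. The maximal theorem gives $\|W\|_1\leq C\int_Bw\leq C_*$, and Lemma \ref{lem:known}.e gives $\|L\|_{BMO}\leq C$. Note also that $L^2+L^3\leq CW$.

\emph{(Part a.)} Apply \eqref{eq:pair} with $\kappa=1$ and $b=\min\{L,m\}\mathbf e_k$ for each $k$. The error made by using $L$ in place of $\log w$ is harmless, since on $B$
\[0\leq|v|\big(\min\{L,m\}-\min\{\log w,m\}\big)\leq w\log(W/w)\leq W.\]

\emph{(Part b.)} Put $\gamma_n=\gamma(2^n)\leq2^n$. Choose $m_0\geq1$ so that $\delta\gamma_n>6$ and $A_0e^{-\delta\gamma_n}<2^{-\delta\gamma_n}$ for $n\geq m_0$. For these $n$, Lemma \ref{lem:GJ} provides fields $\sigma^n:\R^3\to[-1,1]^3$ with
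\[\sigma^n_k=\pm1\mbox{ a.e. on }A_k^\pm(2^n),\qquad\|\sigma^n\|_{BMO}\leq C_*/\gamma_n.\]
At most two components of $\xi=v/|v|$ have modulus at most $\frac14$. Hence, a.e. on $B\cap\{\log|v|>2^n\}$,
\begin{equation}\label{eq:align}
\xi\cdot\sigma^n\geq1-\sum_{k:\,|\xi_k|\leq1/4}\big(\xi_k^2+|\xi_k|\big)\geq\tfrac38.
\end{equation}

We glue these fields together according to the size of $L$. Let $\tau:\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[4,8]$ and to $0$ outside $(2,16)$. For $m'\geq m$ define the bounded field
\[b=\sum_{n=m}^{m'}\gamma_n\,\tau(2^{-n}L)\,\sigma^n.\]
At most three terms are non-zero at any point. So $|b|\leq CL\one_{\{L\geq2^m\}}$, and $\|b\|_2^2\leq C2^{-m}\int L^3\leq C_*2^{-m}$. Given a cube $Q$, we compare $b$ with the constant $\bar b=\sum_n\gamma_n\tau(2^{-n}L_Q)(\sigma^n)_Q$:
\[|b-\bar b|\leq\sqrt3\sum_n\gamma_n\big|\tau(2^{-n}L)-\tau(2^{-n}L_Q)\big|+\sum_n\gamma_n\tau(2^{-n}L_Q)\,|\sigma^n-(\sigma^n)_Q|.\]
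The first sum has at most six non-zero terms, each bounded by $|L-L_Q|$. The second has at most three, each with mean at most $C_*$ over $Q$. Thus $\|b\|_{BMO}\leq C_*$, independently of $m$ and $m'$.

We claim that, a.e. on $B$,
\begin{equation}\label{eq:pointwise}
\tfrac3{64}|v|\,\gamma(L)\,\one_{\{2^{m+2}\leq L\leq2^{m'+3}\}}\leq v\cdot b+C2^{-m}W.
\end{equation}
Suppose first that $|v|^2>W$. Every $n$ with $\tau(2^{-n}L)\neq0$ then satisfies $2^n<L/2<\log|v|$, so by \eqref{eq:align} all terms of $v\cdot b$ are non-negative. If the indicator equals one, some $n\in[m,m']$ has $2^{-n}L\in[4,8]$, and that term is at least $\frac38|v|\gamma(L/8)\geq\frac3{64}|v|\gamma(L)$. Suppose instead that $|v|^2\leq W$. Then both $|v\cdot b|$ and the left side of \eqref{eq:pointwise} are at most $C2^{-m}W^{1/2}L^2\leq C2^{-m}W$. This proves the claim.

Multiply \eqref{eq:pointwise} by $\psi$, integrate, apply \eqref{eq:pair}, and let $m'\to\infty$. We obtain
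\[\int_{\{L\geq2^{m+2}\}}\psi|v|\gamma(L)\,dx\leq C_*\Big(N_\kappa(v)+\big(\kappa2^{-m}N_\kappa(v)\big)^{1/2}+2^{-m}\Big).\]
Since $L\geq\log w$ a.e. on $B$, the result follows.
\end{proof}

\section{Main Results}\label{sec:main}

We normalize the viscosity to one and consider, on $\R^3\times(0,T)$,
\begin{equation}\label{eq:NSE}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p+f,\qquad\nabla\cdot u=0,\qquad u(0)=u_0.
\end{equation}
We assume $f\in L^1(0,T;L^2)$ and $\nabla\times f\in L^1(0,T;\Ha)$. This includes $f=0$ and, by Lemma \ref{lem:known}.a, every smooth compactly supported force. By a \emph{weak solution} we mean a distributional solution $u\in L^2(0,T;H^1)$ which is weakly continuous from $[0,T]$ to $L^2$. No smoothness, suitability or particular construction is required. Every Leray solution is a weak solution, and when $f=0$ it satisfies $2\int_0^\infty\|\nabla u\|_2^2\,dt\leq\|u_0\|_2^2$.

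The vorticity $\omega(t)=\nabla\times u(t)$ belongs to $H^{-1}$ for every $t$ and solves, in distributions,
\begin{equation}\label{eq:vort}
\partial_t\omega-\Delta\omega+\sum_k\partial_k(u_k\omega)=F,\qquad F=(\omega\cdot\nabla)u+\nabla\times f.
\end{equation}
For $\kappa\geq0$ we set
\[E_\kappa=N_\kappa(\omega_0)+\int_0^T\big(\|\nabla u\|_2^2+\|\nabla\times f\|_{\Ha}\big)\,dt.\]
Thus $E_0$ is finite if $\omega_0\in\Ha$, and $E_\kappa$ is finite for every $\kappa>0$ if $\omega_0\in L^2$. The constants $C$ below do not depend on $T$, so \eqref{eq:intro} is the case $\kappa=0$, $f=0$ of our first theorem.

\begin{theorem}\label{thm:main}
Let $u$ be a weak solution of \eqref{eq:NSE} with $E_\kappa<\infty$ for some $\kappa\geq0$. Then $\nabla u(t)$ is a locally integrable function for every $t\in[0,T]$, and the following hold.
\begin{itemize}
\item[(i)] With $V(\lambda)=\sup_{t\in[0,T]}\Vol(\Lambda_t(\lambda))$,
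\[\int_\kappa^\infty V(\lambda)\,d\lambda+\sup_{t\in[0,T]}N_\kappa(\nabla u(t))\leq CE_\kappa.\]
Moreover, $\lambda V(\lambda)\to0$ and $\sup_tN_\lambda(\nabla u(t))\to0$ as $\lambda\to\infty$.
\item[(ii)] Let $c_1>1$, $M_0>0$, and let $\Phi:(0,\infty)\to(0,\infty)$ be increasing. There is a set $X\subset(c_1\kappa,\infty)$ with
\[\int_X\frac{dy}{y\,\Phi(y)}\leq\frac{Cc_1E_\kappa}{M_0}\]
such that, for all $t\in[0,T]$ and all $y\in(c_1\kappa,\infty)\setminus X$,
\[\Vol\big(\Lambda_t(y/c_1)\big)\leq\frac{M_0}{y\,\Phi(y)}.\]
\item[(iii)] Let $w_k=\sqrt{1+\omega_k^2}$. For $k=1,2,3$ and every $0\leq\psi\in C_c^1(\R^3)$,
\[\sup_{t\in[0,T]}\ \sup_{m\geq0}\ \Big|\int\psi(x)\,\omega_k(x,t)\min\{\log w_k(x,t),m\}\,dx\Big|<\infty.\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\Phi(y)=\log(1+y)$ the set $X$ has logarithmic density zero. Indeed,
\[\frac1{\log(1+Y)}\int_{X\cap[Y_0,Y]}\frac{dy}y\leq\int_{X\cap[Y_0,\infty)}\frac{dy}{y\log(1+y)},\]
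and the right side tends to zero as $Y_0\to\infty$. The complement of $X$ remains unbounded for any $\Phi$ with $\int^\infty dy/(y\Phi(y))=\infty$, such as $\Phi(y)=\log(1+y)\log\log(e+y)$. So, if $\|\omega(t)\|_\infty$ is continuous and unbounded on $(T',T)$ and bounded near $T'$, then \eqref{eq:goal} holds with this larger $\Phi$ and $y=\|\omega(t)\|_\infty$ along a sequence of times tending to $T$. The truncation in (iii) only serves to make the integral meaningful at singular times.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[g=S\omega,\quad h=S\nabla\omega,\quad g_J=S_J\omega,\quad h_J=S_J\nabla\omega,\quad R=\mathcal C(u,\omega)+SF.\]
Lemma \ref{lem:comm}, Lemma \ref{lem:square}.a and the Div-Curl lemma (Lemma \ref{lem:known}.d) give
\begin{equation}\label{eq:R}
\int_0^T\!\!\int(R+g^2)\,dx\,dt\leq CE_\kappa.
\end{equation}
The operator $\nabla(-\Delta)^{-1}\nabla\times$, which maps $\omega$ to $\nabla u$, has a symbol which is homogeneous of degree zero and smooth away from the origin. Multiplying the symbol by $\tilde\beta$, we see that $P_j\nabla u=K_j*P_j\omega$ for one matrix valued Schwartz kernel $K$. By \eqref{eq:conv},
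\begin{equation}\label{eq:BS}
S\nabla u\leq Cg,\qquad S\nabla^2u\leq Ch.
\end{equation}

We first derive the evolution of $q=g_J^2$. Both $u_k\omega$ and $F$ lie in $L^1(0,T;L^1)$, and $P_j$ maps $L^1$ and $H^{-1}$ into every $H^m$. By \eqref{eq:vort}, $P_j\omega\in W^{1,1}(0,T;H^m)$ for all $m$. By weak continuity, $P_j\omega(t)$ agrees with its absolutely continuous representative at every $t$. It follows that $q\in W^{1,1}(0,T;W^{m,1})$ for all $m$, which justifies the computations below.

Apply $P_j$ to \eqref{eq:vort} and evaluate at $x+2^{-j}z$. Add $(u(x)\cdot\nabla)P_j\omega(x+2^{-j}z)$ to both sides, so that the right side becomes $P_jF(x+2^{-j}z)$ plus the expression \eqref{eq:comm} with $v=\omega$. Now multiply by $2\rho(z)P_j\omega(x+2^{-j}z)$, integrate in $z$, and sum over $|j|\leq J$. The Cauchy-Schwarz inequality in $\mathbb H$ gives
\begin{equation}\label{eq:q}
\partial_tq+u\cdot\nabla q-\Delta q+2h_J^2\leq2g_JR.
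\end{equation}

For $\lambda>0$ let $\Theta_\lambda(q)=q/(q+\lambda^2)$, so that
\[\Theta_\lambda'(q)=\frac{\lambda^2}{(q+\lambda^2)^2},\qquad\Theta_\lambda''(q)=-\frac{2\Theta_\lambda'(q)}{q+\lambda^2}.\]
Multiply \eqref{eq:q} by $\Theta_\lambda'(q)$ and integrate in space. The transport term vanishes, because $u\in L^2$ is divergence free and $\Theta_\lambda(q)\in H^1$. The Laplacian produces a term of the wrong sign, since $\Theta_\lambda$ is concave. However, Lemma \ref{lem:kato} says that $|\nabla q|^2\leq\frac14qh_J^2$, and so
\[-\int\Theta_\lambda'(q)\Delta q\,dx=\int\Theta_\lambda''(q)|\nabla q|^2\,dx\geq-\frac12\int\Theta_\lambda'(q)h_J^2\,dx.\]
This is absorbed by the dissipation. After integrating in time we have
\begin{equation}\label{eq:level}
\sup_{t\in[0,T]}\int\Theta_\lambda(q)\,dx+\int_0^T\!\!\int\Theta_\lambda'(q)h_J^2\,dx\,dt\leq2\int\Theta_\lambda(q(0))\,dx+4\int_0^T\!\!\int\Theta_\lambda'(q)g_JR\,dx\,dt.
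\end{equation}

Next we integrate in $\lambda$, assuming for the moment that $\kappa>0$. For $s\geq0$,
\begin{equation}\label{eq:arctan}
\frac\pi4\Psi_\kappa(s)\leq\int_\kappa^\infty\Theta_\lambda(s^2)\,d\lambda=s\arctan\frac s\kappa\leq\frac\pi2\Psi_\kappa(s),
\end{equation}
and
\[\int_0^\infty s\,\Theta_\lambda'(s^2)\,d\lambda\leq\frac\pi4,\qquad\int_\kappa^\infty\Theta_\lambda'(s^2)\,d\lambda\geq\int_{s+\kappa}^\infty\frac{d\lambda}{4\lambda^2}=\frac1{4(s+\kappa)}.\]
By Lemma \ref{lem:square}.a and \eqref{eq:R}, the integral over $(\kappa,\infty)$ of the right side of \eqref{eq:level} is at most $CE_\kappa$. On the left we use $g_J+\kappa\leq g+\kappa$ and let $J\to\infty$ by monotone convergence, with the convention $\Theta_\lambda(\infty)=1$. Setting $\mathcal V(\lambda)=\sup_{t\in[0,T]}\int\Theta_\lambda(g^2)\,dx$, we arrive at
\begin{equation}\label{eq:master}
\int_\kappa^\infty\mathcal V(\lambda)\,d\lambda+\int_0^T\!\!\int\frac{h^2}{g+\kappa}\,dx\,dt\leq CE_\kappa.
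\end{equation}

All three parts follow from this estimate. By \eqref{eq:arctan}, for every $t$ and every $\lambda\geq\kappa$,
\begin{equation}\label{eq:tail}
\int\Psi_\lambda(g(t))\,dx\leq\frac4\pi\int_\lambda^\infty\mathcal V(\lambda')\,d\lambda'<\infty.
\end{equation}
In view of \eqref{eq:BS}, Lemma \ref{lem:square}.b applies to $\omega(t)$ and to $\nabla u(t)$. It shows that they are functions, and that
\[V(\lambda)\leq C\mathcal V(\lambda),\qquad\sup_tN_\lambda(\nabla u(t))\leq C\int_\lambda^\infty\mathcal V(\lambda')\,d\lambda'.\]
As $V$ is non-increasing, we also have $\lambda V(\lambda)\leq2\int_{\lambda/2}^\lambda V\to0$. This proves (i) for $\kappa>0$. If $E_0<\infty$, we use $E_\kappa\leq E_0$ and let $\kappa\to0$. We get $\int_0^\infty V\leq CE_0$ and, from \eqref{eq:tail},
\begin{equation}\label{eq:gL1}
\sup_t\|g(t)\|_1\leq CE_0.
\end{equation}
Lemma \ref{lem:square}.c and \eqref{eq:BS} then give (i) for $\kappa=0$.

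For (ii), let $X$ be the set of $y>c_1\kappa$ with $V(y/c_1)>M_0/(y\Phi(y))$. Then
\[\int_X\frac{dy}{y\Phi(y)}\leq\frac1{M_0}\int_{c_1\kappa}^\infty V(y/c_1)\,dy\leq\frac{Cc_1E_\kappa}{M_0}.\]
Finally, $N_1\leq\max\{1,\kappa\}N_\kappa$, so $N_1(\omega(t))$ is bounded on $[0,T]$. Part (iii) is Lemma \ref{lem:llogl}.a with $v=\omega_k(t)\mathbf e_k$.
\end{proof}

Under separation, the absolute value in (iii) can be moved inside the integral, and the exceptional levels in (ii) disappear. By Remark \ref{rem:examples}, the cases $\gamma(s)=s$ and $\gamma(s)=\log(1+s)$ of the next result contain the two main theorems of \cite{BG14}. As in the proofs given there, volumes are measured within the smaller ball.

\begin{theorem}\label{thm:sep}
Let $u$ be as in Theorem \ref{thm:main}, let $\gamma$ be a gauge, let $B'$ be a ball with closure inside the open ball $B$, and let $I$ be any subset of $[0,T]$.
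\begin{itemize}
\item[(i)] Let $v$ be either $\omega$ or one component $\omega_k\mathbf e_k$, and let $w=\sqrt{1+|v|^2}$. If $v(t)$ is $\gamma$-separated in $B$ for $t\in I$, with constants independent of $t$, then
\[\sup_{t\in I}\int_{B'}|v|\,\gamma(\log w)\,dx<\infty\qquad\mbox{and}\qquad\lim_{\lambda\to\infty}\ \sup_{t\in I}\int_{B'\cap\{|v|\geq\lambda\}}|v|\,\gamma(\log w)\,dx=0.\]
\item[(ii)] If the premise of (i) holds for $\omega$, or for each of its three components, then for every $c_1>1$,
\[\lim_{y\to\infty}\ y\,\gamma(\log y)\ \sup_{t\in I}\Vol\big(\Lambda_t(y/c_1)\cap B'\big)=0.\]
\end{itemize}
\end{theorem}

\begin{proof}
Choose $0\leq\psi\in C_c^1(B)$ equal to $1$ on $B'$. By Theorem \ref{thm:main}(i), $N_1(v(t))$ is bounded, so the constants in Lemma \ref{lem:llogl}.b do not depend on $t\in I$. Thus, for $m\geq m_0$ and $\kappa'\geq1$,
\[\sup_{t\in I}\int_{B'\cap\{\log w\geq2^{m+2}\}}|v|\,\gamma(\log w)\,dx\leq C_*\Big(\sup_tN_{\kappa'}(\nabla u(t))+\kappa'2^{-m}\Big).\]
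The choice $m=m_0$, $\kappa'=1$ gives the first assertion of (i), since $v(t)$ is bounded in $L^1(B')$. For the second, let $m\to\infty$ and then $\kappa'\to\infty$, and use the last statement of Theorem \ref{thm:main}(i).

At each point of $\Lambda_t(y/c_1)$, one of the fields $v$ under consideration has $|v|\geq\lambda=y/(\sqrt3c_1)$. For large $y$ we have $\gamma(\log\lambda)\geq\frac12\gamma(\log y)$. Part (ii) now follows from (i) and Chebyshev's inequality.
\end{proof}

We have not yet used the second term of \eqref{eq:master}. It yields the endpoint bounds on second derivatives.

\begin{theorem}\label{thm:second}\
\begin{itemize}
\item[(i)] If $u$ is as in Theorem \ref{thm:main}, then $\nabla^2u$ is a locally integrable function and
\[\iint_{\{|\nabla^2u|>\kappa^{3/2}\}}|\nabla^2u|^{4/3}\,dx\,dt\leq CE_\kappa.\]
If $\kappa=0$, then in addition $\|\nabla^2u\|_{L^2(0,T;\Ha)}\leq CE_0$.
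\item[(ii)] If $u$ is any Leray solution on $\R^3\times(0,\infty)$ with $f=0$ and $u_0\in L^2$, then
\[\iint_{\{|\nabla^2u|>t^{-3/2}\}}|\nabla^2u|^{4/3}\,dx\,dt\leq C\|u_0\|_2^2.\]
In particular, $\nabla^2u\in L^{4/3}_{\rm loc}(\R^3\times(0,\infty))$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa>0$. Where $g\leq\kappa$ we have $h^2/\kappa\leq2h^2/(g+\kappa)$. Where $g>\kappa$, Young's inequality gives $h^{4/3}\leq h^2/g+g^2\leq2h^2/(g+\kappa)+g^2$. By \eqref{eq:R} and \eqref{eq:master},
\[\int_0^T\!\!\int\min\{h^{4/3},h^2/\kappa\}\,dx\,dt\leq CE_\kappa.\]
For a.e. $t$, therefore, $\Psi_\lambda(h(t))\in L^1$ for all $\lambda>0$. By \eqref{eq:BS} and Lemma \ref{lem:square}.b, $\nabla^2u(t)$ is then a function, and its distribution function satisfies $d(\lambda)\leq C\int\min\{1,h^2/\lambda^2\}\,dx$. It is jointly measurable in $(x,t)$, being the a.e. limit of $\eta_j*\nabla^2u$. With $\mu=\kappa^{3/2}$,
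\[\int_{\{|\nabla^2u|>\mu\}}|\nabla^2u|^{4/3}\,dx=\mu^{4/3}d(\mu)+\frac43\int_\mu^\infty\lambda^{1/3}d(\lambda)\,d\lambda\leq C\int\min\{h^{4/3},h^2/\kappa\}\,dx.\]
Integration in time gives the first estimate of (i), and the case $\kappa=0$ follows by letting $\kappa\to0$.

If $E_0<\infty$, then for any ball $B$ and any $\kappa>0$, the Cauchy-Schwarz inequality, \eqref{eq:master} and \eqref{eq:gL1} give
\[\int_0^T\Big(\int_Bh\,dx\Big)^2dt\leq\Big(\sup_t\int_B(g+\kappa)\,dx\Big)\int_0^T\!\!\int\frac{h^2}{g+\kappa}\,dx\,dt\leq C\big(E_0+\kappa|B|\big)E_0.\]
Let $\kappa\to0$, then let $B$ exhaust $\R^3$, and apply \eqref{eq:BS} and Lemma \ref{lem:square}.c. This completes (i).

For (ii), let $n\in\Z$ and choose $t_n\in[2^{n-1},2^n]$ with $\|\omega(t_n)\|_2^2\leq2^{1-n}\int_{2^{n-1}}^{2^n}\|\omega\|_2^2\,dt$. Apply (i) to the restriction of $u$ to $[t_n,2^{n+1}]$, with $\kappa=2^{-n-1}$. On this interval $t^{-3/2}\geq\kappa^{3/2}$, and $N_\kappa(\omega(t_n))\leq2^{n+1}\|\omega(t_n)\|_2^2$. Hence
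\[\int_{2^n}^{2^{n+1}}\!\!\int_{\{|\nabla^2u|>t^{-3/2}\}}|\nabla^2u|^{4/3}\,dx\,dt\leq C\int_{2^{n-1}}^{2^{n+1}}\|\nabla u\|_2^2\,dt.\]
Summing over $n$ and using the energy inequality finishes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
Under the hypotheses of Theorem \ref{thm:main}, no decay of $V$ beyond integrability can be asserted. Let $V_0>0$ be non-increasing and integrable on $[1,\infty)$. Fix a divergence free $U\in C_c^\infty(B(0,1))$ with $\|\nabla\times U\|_\infty=4$, and $0\leq\alpha\in C_c^\infty(0,1)$ with maximum $1$. For $n\geq0$ choose an integer $I_n$ and a length $\ell_n\leq4^{-n}$ with $I_n\ell_n^3=V_0(2^n)$. Put $T_n=\sum_{i<n}\ell_i^2$, $T=\lim T_n$, and
\[u(x,t)=\sum_{n\geq0}2^n\ell_n\,\alpha\Big(\frac{t-T_n}{\ell_n^2}\Big)\sum_{i=1}^{I_n}U\Big(\frac x{\ell_n}-3i\mathbf e_1\Big).\]
Define $f$ by \eqref{eq:NSE} with $p=0$. During $(T_n,T_{n+1})$, both $u$ and $f$ are supported in $I_n$ disjoint balls of radius $\ell_n$, and $|f|+\ell_n|\nabla f|=O(2^n\ell_n^{-1})$. This interval therefore contributes $O(2^n\ell_n)$ to $\int\|f\|_2\,dt$ and $O(4^n\ell_n^2)$ to $\int\|\nabla u\|_2^2\,dt$. By Lemma \ref{lem:known}.a, it contributes $O(2^nV_0(2^n))$ to $\int\|\nabla\times f\|_{\Ha}\,dt$. All three are summable, and $\|u(t)\|_2\to0$ as $t\to T$. So $u$ is a weak solution with $u_0=0$ and $E_0<\infty$, smooth before time $T$.

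When $\alpha$ attains its maximum in the $n$-th interval, $y=\|\omega(t)\|_\infty=2^{n+2}$ and the volume of $\Lambda_t(y/c_1)$ is a fixed positive multiple of $V_0(2^n)$. Taking $c_1=2$ shows that $V$ dominates a positive multiple of $V_0$. Given any $\Phi\to\infty$, choose increasing powers of two $\lambda_i$ with $\Phi(4\lambda_i)\geq4^i$, and let $V_0=\sum_i2^{-i}\lambda_i^{-1}\one_{[1,\lambda_i]}$. Then \eqref{eq:goal} fails for every $M_0$.

Thus, for our class of forces, the set $X$ in Theorem \ref{thm:main} cannot be dropped, and Theorem \ref{thm:sep} needs some hypothesis. The force in this example is singular at time $T$, so it does not decide whether either can be dispensed with when $f=0$.
\end{remark}

\end{document}
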